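\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{UnnumberedTheorem}{Theorem}

\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A Short Proof of Hanson's Estimate for Ternary Character Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hanson's theorem that
\[\sum_{a\in A}\sum_{b\in B}\sum_{c\in C}\chi(a+b+c)=o_\delta(|A||B||C|)\]
for every non-trivial multiplicative character $\chi$ modulo $p$ and all $A,B,C\subset\FF_p$ of size at least $\delta\sqrt p$. The proof uses no Freiman-type theorem, sum-product theorem or incidence geometry.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a non-trivial multiplicative character $\chi$ of the prime field $\FF_p$ is to find cancellation in the bilinear sum
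\[S_\chi(A,B)=\sum_{a\in A}\sum_{b\in B}\chi(a+b),\]
known as the \emph{Paley sum}. Cauchy-Schwarz and orthogonality give $|S_\chi(A,B)|\leq(p|A||B|)^{1/2}$, which says nothing once both sets have fewer than $\sqrt p$ elements. This is the \emph{square-root barrier}. In a field of order $p^2$ the subfield shows that the barrier cannot be passed, so any argument which passes it must use some property of $\FF_p$ that this field lacks. Cochrane \cite{Co} has recently proved the strict inequality $|S_\chi(A,B)|<|A||B|$ for sets of size at least $10p^{2/5}$, but as far as we know the bound $o(|A||B|)$ is open even for sets of size $\sqrt p$.

More is known when one of the sets has additive structure \cite{Ch}.

\begin{UnnumberedTheorem}[Chang]
Given $\alpha>4/9$ and $K\geq1$, there is a $\tau>0$ such that $|S_\chi(A,B)|\leq p^{-\tau}|A||B|$ whenever $p$ is large, $|A|,|B|\geq p^\alpha$ and $|A+A|\leq K|A|$.
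\end{UnnumberedTheorem}

Hanson \cite{Ha} showed that with a third variable no structure need be assumed. The purpose of this article is to give a simpler proof of his result.

\begin{Theorem}[Hanson]\label{TripleSum}
Let $\delta>0$. Uniformly over non-trivial characters $\chi$ and sets $A,B,C\subset\FF_p$ with $|A|,|B|,|C|\geq\delta\sqrt p$, we have, as $p\to\infty$,
\[\left|\sum_{a\in A}\sum_{b\in B}\sum_{c\in C}\chi(a+b+c)\right|=o_\delta(|A||B||C|).\]
\end{Theorem}

Hanson observes that a large sum forces large additive energy, passes to a subset with small sumset by the Balog-Szemer\'edi-Gowers Theorem, and applies Chang's Theorem. Most of the work lies in this last step, which requires Freiman's Theorem, a bound for the multiplicative energy of generalized progressions, and Burgess' method \cite{Bu}. Shkredov and Volostnov \cite{SV} gave a second route, through Freiman's Theorem and incidence bounds. Schoen and Shkredov \cite{ScS} proved a substitute for Chang's Theorem which avoids Freiman's Theorem. It uses instead an almost-periodicity result of Sanders, Bukh's bound for sums of dilates, and Rudnev's point-plane theorem.

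Each of these arguments shifts along progressions with many different common differences, and needs a sum-product estimate to control how those differences interact. We use a single progression. It is found by sampling Fourier coefficients and the pigeonhole principle (Lemma \ref{Periods}). After a dilation it is an interval of integers, and the divisor bound then does the job of the sum-product estimate (Lemma \ref{Shifts}). Apart from elementary facts, we quote only Weil's bound, the Balog-Szemer\'edi-Gowers Theorem and the Pl\"unnecke-Ruzsa inequality, on all of which the earlier routes also depend. We make no attempt to match the rates of decay that those routes can give.

Several ideas are borrowed. The passage through additive energy is Hanson's. The sampling is that of Croot, {\L}aba and Sisask \cite{CLS}, and goes back to Maurey. We apply it directly to a sparse set, with no modelling lemma, using an induction in the spirit of the escape arguments for approximate groups \cite{BGT}. The use of the divisor bound in frequency space is due to Shao \cite{Sh}, who sharpened in this way an estimate of Heath-Brown \cite{HB} for character sums over many intervals. We prove everything that we need from these sources.

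Hanson's article has a second result, on the sums
\[H_\chi(A,B,C,D)=\sum_{a\in A}\sum_{b\in B}\sum_{c\in C}\sum_{d\in D}\chi(a+b+cd).\]

\begin{Theorem}[Hanson]\label{MixedSum}
Let $\delta,\eps>0$ and $|A|,|B|,|D|>p^\delta$. Assume either that $p^\delta<|C|<\sqrt p$ and $|A|^{56}|B|^{28}|C|^{33}|D|^4\geq p^{60+\eps}$, or that $|C|\geq\sqrt p$ and $|A|^{112}|B|^{56}|D|^8\geq p^{87+\eps}$. Then for some $\tau=\tau(\delta,\eps)>0$,
\[|H_\chi(A,B,C,D)|\ll_{\delta,\eps}|A||B||C||D|p^{-\tau}.\]
\end{Theorem}

A short treatment of these sums by incidence geometry is already known, due to Shkredov and Shparlinski \cite{SS}. For completeness we record a version of it in Section \ref{Mixed}. We claim no novelty for that section, and Theorem \ref{TripleSum} does not depend on it.

\section{Background}

Throughout, $p$ is a large prime and $\chi$ is non-trivial, with $\chi(0)=0$. We write $e_p(x)=e^{2\pi ix/p}$. Sums with no stated range are over $\FF_p$, and all norms use counting measure. For $f:\FF_p\to\mathbb C$ we put $\wh f(\xi)=p^{-1}\sum_xf(x)e_p(-\xi x)$, so that
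\[f(x)=\sum_\xi\wh f(\xi)e_p(\xi x),\qquad \sum_xf(x)\overline{g(x)}=p\sum_\xi\wh f(\xi)\overline{\wh g(\xi)}.\]
The \emph{Wiener norm} $\|\wh f\|_1$ is an upper bound for $|f|$. It is unchanged when $f$ is translated or conjugated, and it satisfies $\|\wh{fg}\|_1\leq\|\wh f\|_1\|\wh g\|_1$. The evaluation of the modulus of a Gauss sum gives $|\wh\chi(\xi)|\leq p^{-1/2}$ for all $\xi$.

We use Weil's bound in the following form \cite[Theorem 11.23]{IK}.

\begin{Theorem}[Weil]
Let $\chi$ have order $l$. If a monic $F\in\FF_p[x]$ has $r$ distinct roots in $\overline{\FF_p}$ and is not an $l$'th power, then $|\sum_x\chi(F(x))|\leq r\sqrt p$.
\end{Theorem}

It has a standard consequence, which goes back to Davenport and Erd\H os.

\begin{Lemma}\label{Moment}
For any non-empty $J\subset\FF_p$ and any positive integer $k$,
\[\sum_y\bigg|\frac1{|J|}\sum_{j\in J}\chi(y+j)\bigg|^{2k}\ll_k\sqrt p+\frac p{|J|^k}.\]
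\end{Lemma}
\begin{proof}
The left side is the average over $(j_1,\ldots,j_{2k})\in J^{2k}$ of $\sum_y\chi(F(y))$, where $F(y)=\prod_{s\leq k}(y+j_s)\prod_{s>k}(y+j_s)^{l-1}$. If some entry of the tuple occurs exactly once, then $F$ is not an $l$'th power and the sum has modulus at most $2k\sqrt p$. Every other tuple has at most $k$ distinct entries. There are at most $k^{2k}|J|^k$ of these, and for them we use the bound $p$.
\end{proof}

The \emph{additive energy} $E_+(X)$ of a set $X\subset\FF_p$ is the number of solutions to $x_1+x_2=x_3+x_4$ in $X$. It is at most $|X|^3$. For a set $U$, the notation $mU$ means the $m$-fold sumset. The next two results can be found in Sections 2.5 and 6.5 of \cite{TV}.

\begin{Theorem}[Balog-Szemer\'edi-Gowers]\label{BSG}
If $E_+(X)\geq|X|^3/K$, then some $U\subset X$ satisfies $|U|\gg_K|X|$ and $|U-U|\ll_K|U|$.
\end{Theorem}

\begin{Theorem}[Pl\"unnecke-Ruzsa]\label{PR}
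If $|U-U|\leq K|U|$, then $|mU-nU|\leq K^{m+n}|U|$ for all positive integers $m$ and $n$.
\end{Theorem}

\section{Ternary sums}\label{Triple}

Our first aim is to show that $\chi$ does not correlate with a function of bounded Wiener norm supported on a set of size about $\sqrt p$ with small sumsets. We start by finding a long progression of almost-periods for such a function.

\begin{Lemma}\label{Periods}
Given $K\geq1$ and $\eta>0$, there is a $\kappa>0$ with the following property. Suppose that $f$ vanishes outside $V\subset\FF_p$, that $\|\wh f\|_1\leq K$ and $|3V-2V|\leq K|V|$, and that $|V|$ is large in terms of $K$ and $\eta$. Then there is a $t\in\FF_p^\times$ such that
\[\sum_x|f(x-nt)-f(x)|\leq\eta|V|\quad\text{for all integers }0\leq n\leq|V|^\kappa.\]
\end{Lemma}
\begin{proof}
Write $\Delta(z)=\sum_x|f(x-z)-f(x)|$. We may assume $2\|f\|_1>\eta|V|$, since otherwise any $t$ will do. If $z\notin V-V$ then $V$ and $V+z$ are disjoint, so $\Delta(z)=2\|f\|_1$. Hence
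\begin{equation}\label{trap}
\Delta(z)\leq\eta|V|\quad\Longrightarrow\quad z\in V-V.
\end{equation}

Choose $\xi$ at random with probability $|\wh f(\xi)|/\|\wh f\|_1$, and let $\theta$ have modulus $\|\wh f\|_1$ and the same argument as $\wh f(\xi)$. For each $x$, the random variable $\theta e_p(\xi x)$ has mean $f(x)$ and variance at most $K^2$. So the average
\[P(x)=\frac1m\sum_{j=1}^m\theta_je_p(\xi_jx)\]
of $m$ independent copies satisfies $\mathbb E|f(x)-P(x)|\leq K/\sqrt m$. Taking $m=\lceil16K^4/\eta^2\rceil$, we can fix an outcome for which
\[\sum_{x\in3V-2V}|f(x)-P(x)|\leq\frac\eta4|V|.\]
Now let $z\in2V-2V$. Only the points $x\in V\cup(V+z)$ contribute to $\Delta(z)$, and for these both $x$ and $x-z$ lie in $3V-2V$. Replacing $f$ by $P$ at these points, we get
\begin{equation}\label{local}
\Delta(z)\leq\frac\eta2|V|+2K|V|\max_j|e_p(\xi_jz)-1|\qquad(z\in2V-2V).
\end{equation}

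Cut the unit circle into $\lceil|V|^{1/m}\rceil-1$ equal arcs. By the pigeonhole principle there are distinct $v,v'\in V$ such that, for every $j$, the points $e_p(\xi_jv)$ and $e_p(\xi_jv')$ lie in the same arc. Put $t=v-v'$ and $\kappa=1/(2m)$. For $1\leq n\leq|V|^\kappa$ we have
\[|e_p(\xi_jnt)-1|\ll n|V|^{-1/m}\leq|V|^{-\kappa}.\]
As $|V|$ is large, the right side of (\ref{local}) is therefore at most $\eta|V|$ when $z=nt$.

We finish by induction on $n$, starting from $\Delta(0)=0$. If $\Delta((n-1)t)\leq\eta|V|$, then $(n-1)t\in V-V$ by (\ref{trap}). Thus $nt\in2V-2V$, so (\ref{local}) applies and gives $\Delta(nt)\leq\eta|V|$.
\end{proof}

Next we show, by Burgess' method, that averaging over small integer shifts produces cancellation. This is where it matters that our field is a quotient of $\mathbb Z$.

\begin{Lemma}\label{Shifts}
Let $k$ be a positive integer and $L=\lceil p^{1/(2k)}\rceil$. If $\|f\|_1\leq K\sqrt p$ and $\|f\|_2^2\leq K\sqrt p$, then
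\[\frac1{L^4}\sum_{i=1}^{L^2}\sum_{q=1}^L\sum_{j=1}^L\sum_xf(x)\chi(x+i+qj)=o_{K,k}(\sqrt p).\]
\end{Lemma}
\begin{proof}
Put $g(x)=L^{-2}\sum_{i=1}^{L^2}f(x-i)$. The substitution $x+i=qy$ turns the left side into $\sum_y\nu(y)M(y)$, where
\[\nu(y)=\frac1L\sum_{q=1}^L\chi(q)g(qy),\qquad M(y)=\frac1L\sum_{j=1}^L\chi(y+j).\]
By H\"older's inequality,
\[\Big|\sum_y\nu(y)M(y)\Big|^{2k}\leq\|\nu\|_1^{2k-2}\,\|\nu\|_2^2\,\sum_y|M(y)|^{2k}.\]
Here $\|\nu\|_1\leq\|f\|_1\leq K\sqrt p$, and the last sum is $O_k(\sqrt p)$ by Lemma \ref{Moment}. So it suffices to prove that $\|\nu\|_2^2=o(\sqrt p)$.

Represent frequencies by integers in $(-p/2,p/2)$. Split the Fourier expansion of $g$ as $g_0+g_1+g_2$, according as $\xi=0$, $0<|\xi|<p/(2L)$ or $|\xi|\geq p/(2L)$, and let $\nu=\nu_0+\nu_1+\nu_2$ be the corresponding splitting of $\nu$. We always have $|\wh g(\xi)|\leq|\wh f(\xi)|$. In the third range, summing a geometric series gives
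\[|\wh g(\xi)|\leq\frac{p}{2L^2|\xi|}|\wh f(\xi)|\leq\frac{|\wh f(\xi)|}L.\]
Since $\|\nu_s\|_2\leq\|g_s\|_2$ by the triangle inequality, it follows that
\[\|\nu_0\|_2^2\leq\|f\|_1^2/p\leq K^2,\qquad\|\nu_2\|_2^2\leq\|f\|_2^2/L^2.\]
In the middle range $0<|q\xi|<p/2$ for $1\leq q\leq L$, so no reduction modulo $p$ takes place when we dilate by $q$. Thus $\wh{\nu_1}(0)=0$, and
\[\wh{\nu_1}(n)=\frac1L\sum_{1\leq q\leq L,\ q\mid n}\chi(q)\wh{g_1}(n/q)\qquad(0<|n|<p/2).\]
The integer $n$ has at most $p^{o(1)}$ divisors. By Cauchy-Schwarz and Parseval,
\[\|\nu_1\|_2^2\leq\frac{p^{o(1)}}{L^2}\sum_{q=1}^L\|g_1\|_2^2\leq\frac{p^{o(1)}}L\|f\|_2^2.\]
As $L\geq p^{1/(2k)}$, all three bounds are $o(\sqrt p)$.
\end{proof}

\begin{Corollary}\label{Orthogonal}
Let $K\geq1$. Suppose that $f$ vanishes outside $V$, that $\|\wh f\|_1\leq K$, and that $|V|\geq\sqrt p/K$ and $|3V-2V|\leq K\sqrt p$. Then
\[\sum_xf(x)\chi(x)=o_K(\sqrt p).\]
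\end{Corollary}
\begin{proof}
Since $|f|\leq K$ and $|V|\leq K\sqrt p$, both $\|f\|_1$ and $\|f\|_2^2$ are at most $K^3\sqrt p$. Fix $\eta>0$ and take $\kappa$ and $t$ from Lemma \ref{Periods}, with $K^2$ in place of $K$. Replacing $f(x)$ by $f(tx)$ only multiplies our sum by $\overline{\chi(t)}$, so we may assume $t=1$. Then
\[\Big|\sum_xf(x)\chi(x+n)-\sum_xf(x)\chi(x)\Big|\leq\eta K\sqrt p\qquad(0\leq n\leq|V|^\kappa).\]
Fix an integer $k>2/\kappa$. For large $p$, every shift $n=i+qj$ in Lemma \ref{Shifts} satisfies $n\leq2L^2\leq|V|^\kappa$. Averaging over these shifts gives
\[\Big|\sum_xf(x)\chi(x)\Big|\leq\eta K\sqrt p+o_{K,\eta}(\sqrt p),\]
and $\eta$ was arbitrary.
\end{proof}

To prove Theorem \ref{TripleSum} we consider the average $G$ of the translates of $\chi$ by the elements $b+c$. This function has bounded Wiener norm. If it is often large, then it is large on a set with small sumsets. Cutting $\overline G$ off near that set gives a function which correlates with $G$, hence with a translate of $\chi$, and the corollary forbids this.

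\begin{proof}[Proof of Theorem \ref{TripleSum}]
Fix $\eps>0$, and let implied constants depend on $\delta$ and $\eps$. Put
\[G(x)=\frac1{|B||C|}\sum_{b\in B}\sum_{c\in C}\chi(x+b+c),\qquad X=\{x:|G(x)|\geq\eps\}.\]
We claim that $|X|<\eps\sqrt p$ once $p$ is large in terms of $\delta$ and $\eps$. This proves the theorem, because $|G|\leq1$ and so
\[\frac1{|A|}\sum_{a\in A}|G(a)|\leq\eps+\frac{|X|}{|A|}\leq\eps+\frac\eps\delta.\]

We have $\wh G=\wh\chi\beta\gamma$, where $\beta(\xi)$ and $\gamma(\xi)$ are the averages of $e_p(\xi x)$ over $x\in B$ and $x\in C$. These are bounded by $1$, and $\|\beta\|_2^2=p/|B|$ and $\|\gamma\|_2^2=p/|C|$. The Gauss sum bound and Cauchy-Schwarz give
\begin{equation}\label{Wiener}
\|\wh G\|_\infty\leq p^{-1/2},\qquad\|\wh G\|_1\leq1/\delta.
\end{equation}
Let $u=G1_X$. Since $|u|\leq1_X$, expanding the fourth power shows that $\sum_\xi|\wh u(\xi)|^4\leq p^{-3}E_+(X)$. By Parseval, H\"older and (\ref{Wiener}),
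\begin{align*}
\eps^8|X|^4\leq\Big|\sum_xG(x)\overline{u(x)}\Big|^4
&\leq p^4\Big(\sum_\xi|\wh G(\xi)|^{4/3}\Big)^3\sum_\xi|\wh u(\xi)|^4\\
&\leq\delta^{-3}\sqrt p\,E_+(X).
\end{align*}
In particular $|X|\ll\sqrt p$, as $E_+(X)\leq|X|^3$.

Suppose now that $|X|\geq\eps\sqrt p$. Then the same inequality gives $E_+(X)\gg|X|^3$. By Theorems \ref{BSG} and \ref{PR} there is a set $U\subset X$ with
\[|U|\gg\sqrt p,\qquad|2U|\leq|8U-7U|\ll\sqrt p.\]
Let $V=2U-U$, so that $|V|\gg\sqrt p$ and $3V-2V=8U-7U$. Define
\[h(x)=\frac1{|U|}\sum_{w\in U}1_{2U}(x+w).\]
This function is non-negative, equals $1$ on $U$ and vanishes outside $V$. By Cauchy-Schwarz and Parseval, $\|\wh h\|_1\leq(|2U|/|U|)^{1/2}\ll1$. In view of (\ref{Wiener}), the function $f=h\overline G$ and all of its translates satisfy the hypotheses of Corollary \ref{Orthogonal}, with a single $K$ depending only on $\delta$ and $\eps$. Therefore
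\[\eps^2|U|\leq\sum_xh(x)|G(x)|^2=\frac1{|B||C|}\sum_{b\in B}\sum_{c\in C}\sum_xf(x-b-c)\chi(x)=o(\sqrt p).\]
For large $p$ this contradicts $|U|\gg\sqrt p$, and the claim follows.
\end{proof}

\section{Mixed quaternary sums}\label{Mixed}

As in \cite{SS}, we combine Lemma \ref{Moment} with one incidence bound. The most convenient is the recent Szemer\'edi-Trotter theorem for prime fields \cite{Le,MX}.

\begin{UnnumberedTheorem}[Lewko; Miao and Xie]
The number of incidences between $m$ points and $n$ lines in $\FF_p^2$ is $O((mn)^{2/3}+m+n+mn/p)$.
\end{UnnumberedTheorem}

\begin{proof}[Proof of Theorem \ref{MixedSum}]
We may take $\delta<1/2$, so that all four sets have more than $p^\delta$ elements. Either hypothesis implies
\begin{equation}\label{sizes}
\max(|A|,|B|)^{84}(|C||D|)^4\geq p^{91/2}.
\end{equation}
We use nothing else, so by symmetry we may assume $|A|\geq|B|$ and $|C|\geq|D|$. Let $k=\lceil1/(2\delta)\rceil$ and $\tau=1/(400k)$. By Lemma \ref{Moment}, the set
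\[Y=\Big\{y:\Big|\sum_{b\in B}\chi(y+b)\Big|>p^{-\tau}|B|\Big\}\]
has size $|Y|\ll_\delta p^{1/2+2k\tau}=p^{0.505}$. It suffices to show that the proportion $\rho$ of triples $(a,c,d)\in A\times C\times D$ with $a+cd\in Y$ is $O_\delta(p^{-\tau})$.

If $|A|\geq p^{0.51}$, then $\rho\leq|Y|/|A|\ll_\delta p^{-0.005}$. Otherwise (\ref{sizes}) gives $(|A||C||D|)^4\geq p^{4.7}$, so $|A||C||D|\geq p^{1.1}$ and $|A||C|\geq p^{0.55}$. The triples in question correspond to incidences between the points of $D\times Y$ and the $|A||C|$ lines $y=a+cx$. Hence
\[\rho\ll\left(\frac{|Y|^2}{|A||C||D|}\right)^{1/3}+\frac{|Y|}{|A||C|}+\frac1{|D|}+\frac{|Y|}p\ll_\delta p^{-0.03}+p^{-\delta}.\]
Since $\tau\leq\min(0.005,\delta)$, we are done in both cases.
\end{proof}

\begin{thebibliography}{BGT}

\bibitem[BGT]{BGT} E. Breuillard, B. Green and T. Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 116 (2012), 115--221.

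\bibitem[Bu]{Bu} D. A. Burgess, \emph{The distribution of quadratic residues and non-residues}, Mathematika 4 (1957), 106--112.

\bibitem[Ch]{Ch} M.-C. Chang, \emph{On a question of Davenport and Lewis and new character sum bounds in finite fields}, Duke Math. J. 145 (2008), 409--442.

\bibitem[Co]{Co} A. Cochrane, \emph{Breaking the square-root barrier for Paley cliques and bilinear character sums}, arXiv:2612.36673.

\bibitem[CLS]{CLS} E. Croot, I. {\L}aba and O. Sisask, \emph{Arithmetic progressions in sumsets and $L^p$-almost-periodicity}, Combin. Probab. Comput. 22 (2013), 351--365.

\bibitem[Ha]{Ha} B. Hanson, \emph{Estimates for character sums with various convolutions}, Acta Arith. 179 (2017), no. 2; arXiv:1509.04354.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{Burgess's bounds for character sums}, arXiv:1203.5219.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

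\bibitem[Le]{Le} M. Lewko, \emph{A Szemer\'edi-Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem[MX]{MX} C. Miao and R. Xie, \emph{The Szemer\'edi-Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem[ScS]{ScS} T. Schoen and I. D. Shkredov, \emph{Character sums estimates and an application to a problem of Balog}, arXiv:2004.01885.

\bibitem[Sh]{Sh} X. Shao, \emph{Character sums over unions of intervals}, arXiv:1302.0348.

\bibitem[SS]{SS} I. D. Shkredov and I. E. Shparlinski, \emph{On some multiple character sums}, arXiv:1610.01061.

\bibitem[SV]{SV} I. D. Shkredov and A. S. Volostnov, \emph{Sums of multiplicative characters with additive convolutions}, arXiv:1606.00358.

\bibitem[TV]{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge Univ. Press, 2006.

\end{thebibliography}

\end{document}
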